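\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\LTS}{\mathcal{L}}
\newcommand{\HES}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\obj}{\mathtt{o}}
\newcommand{\true}{\mathtt{true}}
\newcommand{\false}{\mathtt{false}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\rk}{\mathit{rk}}
\newcommand{\HFL}{\mathrm{HFL}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\Lang}{\mathit{Lang}}
\newcommand{\nxt}{\mathit{next}}
\newcommand{\last}{\mathit{last}}
\newcommand{\nonempty}{\mathit{ne}}
\newcommand{\ite}[3]{\mathbf{if}\ #1\ \mathbf{then}\ #2\ \mathbf{else}\ #3}
\newcommand{\as}{\mathsf{s}}
\newcommand{\az}{\mathsf{z}}
\newcommand{\aend}{\mathsf{e}}
\newcommand{\ab}{\mathsf{b}}

\title{The Exact Cost of Types in HFL Model Checking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Higher-order modal fixpoint logic (HFL) adds recursively defined higher-order predicates to the modal $\mu$-calculus.
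Its complexity and expressive power are usually classified by type order: model checking at order $k$ is $k$-EXPTIME complete.
We determine both for each individual type.
Simple types, up to permutation of arguments, correspond to the ordinals $\alpha<\varepsilon_0$.
Let $N_\alpha(n)$ be the number of inequivalent intersection types refining the type $\alpha$ over $n$ states.
We prove that a formula whose parameters have types at most $\alpha$ can be checked in time polynomial in $N_\alpha(n)$, and that on ordered systems such formulas express every property decidable in that time.
Moreover, $N_\alpha$ outgrows every power of $N_\beta$ for $\beta<\alpha$.
Hence, unconditionally, enumerating all intersection types is worst-case optimal up to a polynomial at every type, and the expressive power of HFL forms a strict hierarchy of length $\varepsilon_0$.
The same hierarchy is strict for the trees and the tree languages generated by higher-order recursion schemes, safe or unsafe.
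\end{abstract}

\section{Introduction}
\label{sec:intr}

Viswanathan and Viswanathan~\cite{VV04} obtained higher-order modal fixpoint logic (HFL) by combining the modal $\mu$-calculus with the simply-typed $\lambda$-calculus.
Deciding whether a finite system satisfies an HFL formula has since become a target for the verification of functional programs~\cite{KTW18}.
This problem and the model checking of higher-order recursion schemes (HORS)~\cite{Ong06} can be reduced to each other~\cite{KLB17}.

Hosoi, Kobayashi and Tsukada~\cite{HKT19} gave an HFL model checker that performs well on many inputs.
It starts from a characterization of the problem by intersection types~\cite{KLB17} and tries to visit few of these types, because there are far too many to list.
Is the number of types the real cost of the problem, or only the cost of this characterization?

The known bounds do not tell us.
Model checking at order $k$ is $k$-EXPTIME complete~\cite{ALS07}, but types of the same order can differ enormously.
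Over $n$ states, the type $\obj\to\obj$ has $2^{\Theta(\sqrt n\,2^{n})}$ inequivalent refinements, whereas $\obj\to\obj\to\obj$ has $2^{\Theta(\sqrt n\,4^{n})}$.
At higher orders the differences within one order are larger still.
A completeness result up to polynomial-time reductions hides all of them.
The corresponding question on expressive power is whether a parameter of a complicated type can always be replaced by several parameters of simpler types of the same order.

In this paper we answer both questions for every simple type.
We rank types by ordinals below $\varepsilon_0$, so that two types have the same rank only if they differ by permutations of arguments.
Write $\HFL_\alpha$ for the formulas all of whose parameters have rank at most $\alpha$.
Write $N_\alpha(n)$ for the number of inequivalent intersection types refining a type of rank $\alpha$.
We prove the following.
\begin{itemize}
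\item On ordered systems, $\HFL_\alpha$ expresses exactly the properties decidable in time $N_\alpha(n)^{O(1)}$. The upper bound holds on all finite systems.
\item For every $c$, some fixed formula of $\HFL_\alpha$ cannot be checked in time $N_\alpha(n)^c$ by any algorithm. No complexity-theoretic assumption is needed.
\item $\HFL_\alpha$ is strictly more expressive than the union of all $\HFL_\beta$ with $\beta<\alpha$.
\item For every $\alpha$, some safe recursion scheme of rank at most $\alpha$ generates a tree, and a tree language, that no scheme of smaller rank generates, even an unsafe one.
\end{itemize}
Thus the familiar hierarchies by order, which have length $\omega$, refine to strict hierarchies of length $\varepsilon_0$.
For instance, parameters of type $(\obj\to\obj)\to\obj\to\obj$ cannot be replaced by any number of parameters of types $(\obj\to\obj)\to\obj$ and $\obj\to\cdots\to\obj$.
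These are worst-case results.
They show that no algorithm can always avoid paying for the types, and they do not explain why pruning succeeds on particular benchmarks.

Section~\ref{sec:prlm} fixes notation for HFL and its type-based characterization.
Section~\ref{sec:main} describes the idea of the construction and states the main theorems, which are proved in Section~\ref{sec:prfs}.
Section~\ref{sec:hors} transfers the hierarchy to recursion schemes.
Section~\ref{sec:rlwk} compares our results with earlier ones, and Section~\ref{sec:cncl} closes with some remaining questions.

\section{Preliminaries}
\label{sec:prlm}

\subsection{HFL Model Checking}

We fix a finite set of actions.
A \emph{labeled transition system} (LTS) $\LTS$ consists of a finite set $Q$ of states, a relation $\xrightarrow{a}$ on $Q$ for each action $a$, and an initial state.
Throughout, $n=|Q|$.

Every \emph{simple type} has the form $\eta=\eta_1\to\cdots\to\eta_m\to\obj$ with $m\ge0$.
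We call $\eta_1,\ldots,\eta_m$ its \emph{arguments}.
Its \emph{order} is $0$ if $m=0$, and one more than the largest order of an argument otherwise.
The lattice $(D_\obj,\sqsubseteq)$ is $(2^Q,\subseteq)$, and $D_{\eta\to\eta'}$ is the lattice of monotone maps from $D_\eta$ to $D_{\eta'}$, ordered pointwise.

As in~\cite{KLB17,HKT19}, we present formulas as \emph{hierarchical equation systems} (HES).
An HES $\HES$ is a sequence of equations
\[
  F_j\,X_{j,1}\cdots X_{j,m_j} =_{\kappa_j} \psi_j \qquad (1\le j\le \ell,\ \ \kappa_j\in\{\mu,\nu\}).
\]
The $X_{j,i}$ are the \emph{parameters}, and $F_1$ has type $\obj$.
Each body $\psi_j$ has type $\obj$.
It is built from its own parameters and $F_1,\ldots,F_\ell$ by application, $\true$, $\false$, $\lor$, $\land$, $\dia{a}$ and $[a]$.
The connectives have their usual meaning on $2^Q$.
The equations denote nested least ($\mu$) and greatest ($\nu$) fixpoints, the first being outermost.
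We write $\sem{\HES}\subseteq Q$ for the value of $F_1$, and $\LTS\models\HES$ if it contains the initial state.
The order of $\HES$ is the largest order of the types of the $F_j$.

A \emph{solution} of a set of equations assigns to each $F_j$ an element of its lattice so that all the equations hold.
If every $\kappa_j$ is $\mu$, we call $\HES$ \emph{$\mu$-only}; then $\sem{\HES}$ is the value of $F_1$ in the least solution.
The $\nu$-only case is dual.

\subsection{Counting Intersection Types}
\label{subsec:tables}

For $\eta=\eta_1\to\cdots\to\eta_m\to\obj$, let $P_\eta=D_{\eta_1}\times\cdots\times D_{\eta_m}$.
This is a single point if $m=0$.
A \emph{position} of $\eta$ is an element of $R_\eta=P_\eta\times Q$.
We put $(\mathbf x,q)\sqsubseteq(\mathbf x',q')$ if $\mathbf x\sqsubseteq\mathbf x'$ and $q=q'$.
The \emph{table} of $d\in D_\eta$ is
\[
  T(d)=\{(\mathbf x,q)\in R_\eta\mid q\in d\,\mathbf x\}.
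\]
The map $T$ is an isomorphism from $D_\eta$ onto the upward closed subsets (\emph{up-sets}) of $R_\eta$.
Writing $U(P)$ for the number of up-sets of a finite poset $P$, we have
\begin{equation}
\label{eq:size}
  |D_\eta|=U(P_\eta)^n\ge 2^n .
\end{equation}

These are the objects manipulated by type-based model checkers.
Up to mutual subtyping, a refinement type $\sigma_1\to\cdots\to\sigma_m\to q$ of~\cite{KLB17,HKT19} is a position, and an intersection of refinement types is an up-set of positions.
So $|D_\eta|$ is the number of inequivalent intersection types refining $\eta$.
Our proofs use only the lattices.

\section{The Hierarchy of Types}
\label{sec:main}

\begin{definition}[Rank]
The \emph{rank} of a simple type is the ordinal
\[
  \rk(\eta_1\to\cdots\to\eta_m\to\obj)=\omega^{\rk(\eta_1)}\oplus\cdots\oplus\omega^{\rk(\eta_m)},
\]
where $\oplus$ is the natural sum and the empty sum is $0$.
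We write $\HFL_\alpha$ for the set of HESs all of whose parameters have types of rank at most $\alpha$.
We put $N_\alpha(n)=|D_\eta|$, for any type $\eta$ of rank $\alpha$.
\end{definition}

By Cantor's normal form theorem, the ranks are exactly the ordinals below $\varepsilon_0$.
Two types have the same rank if and only if they agree up to permuting arguments, at all depths.
Their lattices are then isomorphic, so $N_\alpha$ is well defined.
An argument of a type has smaller rank than the type itself.
Note that $\HFL_\alpha$ puts no bound on the number of parameters.

\begin{example}
The type $\obj$ has rank $0$, and $N_0(n)=2^n$.
The type with $a\ge1$ arguments $\obj$ has rank $a$.
Kleitman's estimate $\log_2U(\{0,1\}^m)\sim\binom{m}{\lfloor m/2\rfloor}$~\cite{Kleitman69} gives $\log N_a(n)=\Theta(\sqrt n\,2^{an})$.
The types
\[
  (\obj\to\obj)\to\obj,\qquad (\obj\to\obj)\to\obj\to\obj,\qquad (\obj\to\obj\to\obj)\to\obj
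\]
have ranks $\omega$, $\omega+1$ and $\omega^2$.
The HESs of order at most $1$ form $\HFL_0$.
Those of order at most $2$ are spread over the ranks below $\omega$, and those of order at most $3$ over the ranks below $\omega^\omega$.
\qed
\end{example}

\subsection{The Idea of the Construction}
\label{subsec:idea}

To simulate a long computation in HFL, one uses higher-order values as large counters~\cite{Jones01,ALS07}.
We need a counter with $|D_\theta|$ values whose types are no larger than $\theta$, and monotonicity makes this delicate.
If we store independent bits at an antichain of positions, we use only some of the elements of $D_\theta$, and we would need to know that the loss is at most polynomial.
If instead we allow negation and eliminate it afterwards~\cite{Lozes15}, arguments are duplicated inside types.
This preserves the order but raises the rank.

We use \emph{all} the elements of $D_\theta$ as counter values.
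An element $d$ is passed together with its De Morgan dual $d^*$, which has the same type.
The pair gives positive and negative access to the table of $d$.
The next up-set after $T(d)$, in the order of binary numbers, has a first-order description in terms of $T(d)$.
It can therefore be computed by loops over the argument types, for which we have counters by induction.
Finally, the new table can be turned back into a single monotone function of type $\theta$, as a join of step functions.

A second difficulty is that $|D_\theta|$ is not known precisely.
The easy estimates are too coarse even to distinguish $N_\omega$ from $N_{\omega+1}$.
We avoid estimating it, and compare two types by cancelling the arguments they have in common.

\subsection{The Main Theorems}

\begin{definition}[Indexed LTS]
An LTS is \emph{indexed} if its states are $0,\ldots,n-1$, its initial state is $0$, and two distinguished actions $\as,\az$ are interpreted by
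\[
  i\xrightarrow{\as}j \iff j=i+1,\qquad\qquad i\xrightarrow{\az}j\iff j=0 .
\]
The other actions are arbitrary.
For a nonempty binary word $w=w_0\cdots w_{n-1}$, the indexed LTS $\LTS_w$ has the following further transitions: a loop $\ab_{w_i}$ at each state $i$, and a loop $\aend$ at the state $n-1$.
\end{definition}

Running times refer to deterministic multi-tape Turing machines, and are measured in the number $n$ of states.

\begin{theorem}[Exact Cost]
\label{thm:capture}
Let $\alpha<\varepsilon_0$.
\begin{enumerate}
\item For every $\HES\in\HFL_\alpha$, whether $\LTS\models\HES$ can be decided in time $N_\alpha(n)^{O(1)}$ for all finite LTSs $\LTS$.
\item Let $\mathcal P$ be a set of indexed LTSs that is decidable in time $N_\alpha(n)^{O(1)}$.
Then there is a $\mu$-only $\HES\in\HFL_\alpha$ such that $\LTS\models\HES\iff\LTS\in\mathcal P$ for all indexed $\LTS$.
There is also a $\nu$-only one.
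\end{enumerate}
\end{theorem}

\begin{theorem}[Growth]
\label{thm:growth}
If $\beta<\alpha<\varepsilon_0$, then $\log N_\beta(n)=o(\log N_\alpha(n))$.
\end{theorem}

\begin{theorem}[Optimality and Strictness]
\label{thm:strict}
For all $\alpha<\varepsilon_0$ and integers $c\ge1$, there is a $\mu$-only $\HES\in\HFL_\alpha$ without box modalities such that:
\begin{enumerate}
\item no machine decides $\LTS_w\models\HES$ within $N_\alpha(|w|)^c$ steps for all sufficiently long $w$; and
\item no HES in $\bigcup_{\beta<\alpha}\HFL_\beta$ agrees with $\HES$ on all $\LTS_w$.
\end{enumerate}
\end{theorem}

A fixed HES in $\HFL_\alpha$ has $N_\alpha(n)^{O(1)}$ inequivalent type bindings.
So for the HES of Theorem~\ref{thm:strict}, every algorithm needs, for infinitely many $n$, at least a fixed positive power of the number of bindings.
This applies whether or not the algorithm uses types.

\section{Proofs of the Main Theorems}
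\label{sec:prfs}

We prove Theorem~\ref{thm:growth} first, then the two parts of Theorem~\ref{thm:capture}, and finally Theorem~\ref{thm:strict}.

\subsection{Growth of the Lattices}

\begin{lemma}
\label{lem:upsets}
Let $P$ and $S$ be finite posets, and let $A\subseteq S$ be an antichain.
Then $U(P)^{|A|}\le U(P\times S)\le U(P)^{|S|}$.
\end{lemma}

\begin{proof}
An up-set of $P\times S$ is determined by its slices at the points of $S$, and each slice is an up-set of $P$.
This gives the upper bound.
For the lower bound, choose an up-set $V_a\subseteq P$ for each $a\in A$.
The upward closure of $\bigcup_{a}V_a\times\{a\}$ has slice $V_a$ at $a$, because $A$ is an antichain.
Hence different choices give different up-sets.
\qed
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:growth}.}
We use induction on $\alpha$.
Let $\eta$ and $\eta'$ have ranks $\alpha$ and $\beta$.
Cancel arguments of equal rank from the two types, one pair at a time, as long as possible.
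Since $\beta<\alpha$, some remaining argument $\rho$ of $\eta$ has greater rank than every remaining argument of $\eta'$.
Up to isomorphism,
\[
  P_\eta=P\times D_\rho\times S,\qquad P_{\eta'}=P\times S',
\]
where $P$ is the product of the lattices of the cancelled arguments, and $S,S'$ collect the other arguments.

Since $\rk(\rho)<\alpha$, the induction hypothesis applies to $\rho$.
Both $S'$ and $P_\rho$ are products of a fixed number of lattices of types with rank below $\rk(\rho)$.
Thus $|S'|$ and $|P_\rho|$ are $|D_\rho|^{o(1)}$, and so is $n$ by~\eqref{eq:size}.

Grouping the elements of $D_\rho$ by the cardinality of their tables splits $D_\rho$ into $n|P_\rho|+1$ antichains.
So $D_\rho$, and hence $D_\rho\times S$, has an antichain $A$ with $|A|\ge|D_\rho|^{1-o(1)}$.
By~\eqref{eq:size}, Lemma~\ref{lem:upsets} and $U(P)\ge2$,
\[
  \frac{\log N_\alpha(n)}{\log N_\beta(n)}
  =\frac{\log U(P_\eta)}{\log U(P_{\eta'})}
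  \ge\frac{|A|}{|S'|}\ge|D_\rho|^{1-o(1)},
\]
which tends to infinity.
\qed

\subsection{The Upper Bound}

We use fixpoint iteration on tables, as in~\cite{ALS07}, and count its cost more carefully.

\medskip
\noindent\emph{Proof of Theorem~\ref{thm:capture}(1).}
Fix $\HES\in\HFL_\alpha$ and put $N=N_\alpha(n)$.
Let $\Theta$ consist of $\obj$, the types of the parameters of $\HES$, and their iterated arguments.
Every operand of an application in $\HES$ has a type in $\Theta$.
By Theorem~\ref{thm:growth}, $|D_\eta|\le N$ for all $\eta\in\Theta$ when $n$ is large.
Consequently, each type in $\Theta$ and the type of each $F_j$ has $N^{O(1)}$ positions.

We list the lattices $D_\eta$ for $\eta\in\Theta$, arguments first.
Every up-set is reached from the empty one by repeatedly adding a maximal element of the complement.
So the listing takes time polynomial in $|R_\eta|+|D_\eta|$, which is $N^{O(1)}$.

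Given tables for $F_1,\ldots,F_\ell$ and values for the parameters, we evaluate a body from the inside out, tabulating each operand by table lookups.
This takes time $N^{O(1)}$.
Each fixpoint iteration stabilizes after $N^{O(1)}$ rounds, because every round before stabilization changes the table strictly and in the same direction.
There are $\ell$ nested iterations, and $\ell$ is a constant.
\qed

\subsection{Programming with Monotone Functions}
\label{subsec:prog}

We now prove Theorem~\ref{thm:capture}(2).
All LTSs in this subsection are indexed.
Fix a type $\theta$ of rank $\alpha$ whose arguments are listed, at all depths, by non-increasing order.
A \emph{sort} is $\theta$ or one of its iterated arguments; in particular, $\obj$ is a sort.
A \emph{system} is a finite set of equations as in an HES, but without the labels $\mu$ and $\nu$, in which the type of every parameter is a sort.

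The \emph{dual} of an element is defined by $d^*=Q\setminus d$ on $D_\obj$, and by $d^*(x)=(d(x^*))^*$ at function types.
By induction on types, $d\mapsto d^*$ is an order-reversing involution of $D_\eta$.

\begin{definition}[Definable Function]
Let $\eta_1,\ldots,\eta_r,\eta$ be sorts.
Suppose that a function $f:D_{\eta_1}\times\cdots\times D_{\eta_r}\to D_\eta$, not necessarily monotone, is given for each indexed LTS.
We call $f$ \emph{definable} if there is one system, with variables $F^+$ and $F^-$ among others, such that \emph{every} solution over every indexed LTS satisfies
\[
  F^+\,d_1\,d_1^*\cdots d_r\,d_r^*=f(\mathbf d),\qquad
  F^-\,d_1\,d_1^*\cdots d_r\,d_r^*=f(\mathbf d)^*
\]
for all $\mathbf d=(d_1,\ldots,d_r)$.
A \emph{predicate} is a function with values in $\{\emptyset,Q\}$, where $Q$ stands for truth.
\end{definition}

We write $x,\bar x$ for the two parameters that receive an element and its dual.
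The constants $\emptyset$ and $Q$, union, intersection, complement, $\dia a$ and $[a]$ are definable by De Morgan's laws.
Application $(d,\mathbf x)\mapsto d\,\mathbf x\in D_\obj$ is definable, with bodies $d\,\mathbf x$ and $\bar d\,\bar{\mathbf x}$.
Next, consider the equations
\[
  \mathit{Ex}\,X=X\lor\dia{\as}(\mathit{Ex}\,X),\qquad
  \mathit{All}\,X=X\land[\as](\mathit{All}\,X).
\]
They have a unique solution, by downward induction on states.
In it, $\dia\az(\mathit{Ex}\,X)$ is the truth value of $X\ne\emptyset$, and $\dia\az(\mathit{All}\,X)$ is that of $X=Q$.
So the nonemptiness predicate $\nonempty$ is definable, with bodies $\dia\az(\mathit{Ex}\,X)$ and $\dia\az(\mathit{All}\,\bar X)$.

To obtain further definable functions, we use first-order \emph{programs}.
A program is a finite set of definitions $f(x_1,\ldots,x_r)=e$ with results of sort $\obj$.
An expression is a variable, a call $g(e_1,\ldots,e_s)$, or a conditional $\ite{e_0}{e_1}{e_2}$ of sort $\obj$.
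Here $g$ is either defined in the program or already known to be definable.
Calls are evaluated by value.
A conditional evaluates $e_1$ if $e_0$ yields $Q$, and $e_2$ if it yields $\emptyset$.

\begin{lemma}
\label{lem:program}
If a function of a program returns a value on all inputs over all indexed LTSs, then it is definable.
\end{lemma}

\begin{proof}
Translate each expression $e$ into two terms $e^+,e^-$ by $x^+=x$, $x^-=\bar x$, and
\begin{align*}
  g(e_1,\ldots,e_s)^\pm&=G^\pm\,e_1^+\,e_1^-\cdots e_s^+\,e_s^-,\\
  (\ite{e_0}{e_1}{e_2})^\pm&=(e_0^+\land e_1^\pm)\lor(e_0^-\land e_2^\pm).
\end{align*}
A definition $f(\mathbf x)=e$ gives the two equations $F^\pm\,x_1\,\bar x_1\cdots x_r\,\bar x_r=e^\pm$.
Add the systems of the known functions, and fix any solution.

We claim that if $e$ evaluates to $v$ under $\mathbf x\mapsto\mathbf d$, then $e^+$ and $e^-$ denote $v$ and $v^*$ under $\mathbf x\mapsto\mathbf d$, $\bar{\mathbf x}\mapsto\mathbf d^*$.
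The proof is by induction on the evaluation.
For a known function, use its definability.
For a function of the program, use its two equations and the induction hypothesis for the evaluation of its body.
For a conditional, one of $e_0^+,e_0^-$ denotes $Q$ and the other $\emptyset$, so the value of the branch not taken is irrelevant.
\qed
\end{proof}

\begin{definition}[Enumerable Sort]
A sort $\eta$ is \emph{enumerable} if each $D_\eta$ carries a linear order $<$ extending $\sqsubseteq$ such that the following are definable: the least element $\bot$, the predicate $<$, and the successor function $\nxt$, with $\nxt(\top)=\bot$.
\end{definition}

For an enumerable sort, the predicate $\last(x)=\neg(x<\nxt(x))$ recognizes $\top$, and equality is definable from $<$.
A program can form the union of $e(x,\mathbf z)$ over all $x\in D_\eta$, as $u(\bot,\mathbf z)$ where
\[
  u(x,\mathbf z)=e(x,\mathbf z)\cup(\ite{\last(x)}{\emptyset}{u(\nxt(x),\mathbf z)}).
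\]
We represent a state $q$ by $\{q\}\in D_\obj$.
We have $[\as]\emptyset=\{n-1\}$, $\dia\as\{q+1\}=\{q\}$ and $\dia\as\{0\}=\emptyset$.
Hence the union of $e(\{q\},\mathbf z)$ over all states $q$ is $v([\as]\emptyset,\mathbf z)$, where
\[
  v(X,\mathbf z)=\ite{\nonempty(X)}{e(X,\mathbf z)\cup v(\dia\as X,\mathbf z)}{\emptyset}.
\]
In both loops, $e$ may contain recursive calls, provided that they terminate.
The order on states is computed by
\[
  \mathit{lt}(X,Y)=\ite{\nonempty(Y)}{\nonempty(X\cap\dia\as Y)\cup\mathit{lt}(X,\dia\as Y)}{\emptyset}.
\]
In particular, programs can evaluate first-order formulas over definable predicates, with quantifiers over states and over enumerable sorts.

The following lemma is the heart of the proof.

\begin{lemma}
\label{lem:enum}
Every sort is enumerable.
\end{lemma}

\begin{proof}
We use induction on the sort $\eta=\eta_1\to\cdots\to\eta_m\to\obj$.
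Thus all its iterated arguments are enumerable.
The constant $\bot$ is defined by $\mathit{Bot}^+\,\mathbf y=\false$ and $\mathit{Bot}^-\,\mathbf y=\true$.

\medskip
\noindent\emph{Step 1: the order and its successor.}
Order the positions $R_\eta$ lexicographically, using the linear orders on $D_{\eta_1},\ldots,D_{\eta_m}$ and $Q$.
This order $<$ extends $\sqsubseteq$.
For distinct $d,d'\in D_\eta$, put $d<d'$ if the greatest position at which $T(d)$ and $T(d')$ differ belongs to $T(d')$.
This is a linear order extending $\sqsubseteq$.

Let $d\neq\top$.
Among the $\sqsubseteq$-maximal elements of $R_\eta\setminus T(d)$, let $r$ be the least with respect to $<$.
We claim that
\begin{equation}
\label{eq:next}
  T(\nxt(d))=\{r\}\cup\{p\in T(d)\mid p>r\}.
\end{equation}
Every position strictly $\sqsubseteq$-above an element of the right-hand side lies in $T(d)$ and is greater than $r$.
So the right-hand side is an up-set, say $T(d_1)$, and clearly $d<d_1$.

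Suppose $d<d'$, and let $r'\in T(d')\setminus T(d)$ be the greatest position at which their tables differ.
Every position strictly $\sqsubseteq$-above $r'$ lies in $T(d')$ and is greater than $r'$, so it lies in $T(d)$.
Hence $r'$ is maximal in $R_\eta\setminus T(d)$, and $r'\ge r$.
If $r'>r$, then $r'$ is also the greatest position at which $T(d_1)$ and $T(d')$ differ, so $d_1<d'$.
If $r'=r$, then $T(d_1)\subseteq T(d')$, so $d_1\le d'$.
This proves~\eqref{eq:next}.

\medskip
\noindent\emph{Step 2: computing the new table.}
The predicate $(\mathbf x,q)\in T(d)$ is $\nonempty(d\,\mathbf x\cap\{q\})$.
The relation $\sqsubseteq$ on $D_{\eta_i}$ is inclusion of tables, which is expressed by quantifying over states and over the arguments of $\eta_i$.
Hence both orders on positions are definable.
So are the predicate $d<d'$ and, by~\eqref{eq:next}, the predicate $(\mathbf x,q)\in T(\nxt(d))$.
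The latter is taken to be false when no $r$ exists.
None of these definitions quantifies over $D_\eta$.
Taking a union over states, we find that
\[
  h(d,\mathbf x)=\nxt(d)\,\mathbf x\in D_\obj
\]
is definable, say by $H^\pm$.
If $m=0$, we are done.

\medskip
\noindent\emph{Step 3: turning the table into a value of type $\eta$.}
Now let $m>0$.
We cannot pass a partial application of $H^+$ as a value of type $\eta$, because $H^+$ expects each argument together with its dual.
We therefore write the remaining equations directly.

Let $\rho$ be an enumerable sort, with $\nxt$ and $\last$ defined by $\mathit{Next}^\pm_\rho$ and $\mathit{Last}^\pm_\rho$.
Let $\psi$ be a term of type $\obj$ whose parameters are among $\mathbf y,x,\bar x$, where $x$ and $\bar x$ have type $\rho$.
We write $\bigvee_x\psi$ for $G\,\mathbf y\,\mathit{Bot}_\rho^+\,\mathit{Bot}_\rho^-$, where $G$ is a fresh variable with the equation
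\[
  G\,\mathbf y\,x\,\bar x=\psi\lor\bigl(\mathit{Last}_\rho^-\,x\,\bar x\land
     G\,\mathbf y\,(\mathit{Next}_\rho^+\,x\,\bar x)\,(\mathit{Next}_\rho^-\,x\,\bar x)\bigr).
\]
In every solution, and for \emph{arbitrary} values of $\mathbf y$, this term denotes the union of the values of $\psi$ at $(x,\bar x)=(d,d^*)$ for all $d\in D_\rho$.
This follows by downward induction along $<$.
The intersection $\bigwedge_x\psi$ is obtained in the same way, using the body $\psi\land(\mathit{Last}_\rho^+\,x\,\bar x\lor G\,\cdots)$.
Both constructions can be nested.

For $1\le i\le m$, let $\mathbf u$ range over the arguments of $\eta_i$, and define
\[
  \mathit{Le}_i\,x\,\bar x\,y=\textstyle\bigwedge_{\mathbf u}\dia\az\bigl(\mathit{All}\,(\bar x\,\bar{\mathbf u}\lor y\,\mathbf u)\bigr).
\]
When $\bar x=x^*$, the term $\bar x\,\bar{\mathbf u}$ denotes $Q\setminus x\,\mathbf u$.
So $\mathit{Le}_i\,x\,x^*\,y$ is $Q$ if $x\sqsubseteq y$, and $\emptyset$ otherwise.
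No dual of $y$ is needed for this test.

Abbreviate $\mathit{Le}_1\,x_1\,\bar x_1\,y_1\land\cdots\land\mathit{Le}_m\,x_m\,\bar x_m\,y_m$ by $\mathit{Le}$, and put
\begin{align*}
  \mathit{Next}^+\,d\,\bar d\,y_1\cdots y_m&=\textstyle\bigvee_{\mathbf x}\bigl(\mathit{Le}\land H^+\,d\,\bar d\,x_1\,\bar x_1\cdots x_m\,\bar x_m\bigr),\\
  \mathit{Next}^-\,d\,\bar d\,y_1\cdots y_m&=\textstyle\bigvee_{\mathbf x}\bigl(\mathit{Le}\land H^-\,d\,\bar d\,\bar x_1\,x_1\cdots\bar x_m\,x_m\bigr).
\end{align*}
Suppose $\bar d=d^*$.
The first right-hand side is $\bigcup_{\mathbf x\sqsubseteq\mathbf y}\nxt(d)\,\mathbf x$, which equals $\nxt(d)\,\mathbf y$ because $\nxt(d)$ is monotone.
In the second, the call of $H^-$ denotes $Q\setminus\nxt(d)\,\mathbf x^*=\nxt(d)^*\,\mathbf x$.
As $\nxt(d)^*$ is monotone too, the union is $\nxt(d)^*\,\mathbf y$.
Both equalities hold for all $\mathbf y$, so $\mathit{Next}^\pm$ define $\nxt$.
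\qed
\end{proof}

\begin{example}
Let $n=1$ and $\eta=\obj\to\obj$.
The positions are $(\emptyset,0)<(Q,0)$.
Starting from $\bot$, rule~\eqref{eq:next} first adds $(Q,0)$, which gives the identity function.
It then adds $(\emptyset,0)$, which gives $\top$.
The set $\{(\emptyset,0)\}$ is skipped, as it is not the table of a monotone function.
The counter thus runs through the pairs $(\bot,\top)$, $(\mathit{id},\mathit{id})$, $(\top,\bot)$.
\qed
\end{example}

It remains to use the counter.
We rely on the Immerman--Vardi theorem in the following normal form~\cite{Immerman86,Vardi82}.
Let $\mathcal C$ be a polynomial-time decidable, isomorphism-closed class of finite linearly ordered structures with at least two elements.
Then there is a first-order formula $\chi(Z,x_1,\ldots,x_r)$, positive in the $r$-ary relation variable $Z$, with the following property: such a structure belongs to $\mathcal C$ if and only if the least fixpoint of $\chi$ contains the tuple of least elements.

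\medskip
\noindent\emph{Proof of Theorem~\ref{thm:capture}(2).}
For a state $q$, let $\iota(q)\in D_\theta$ be the element with $\iota(q)\,\mathbf x=\{q\}$ for all $\mathbf x$.
Associate with $\LTS$ the ordered structure
\[
  \mathfrak A(\LTS)=(D_\theta,<,(E_a)_a),\qquad E_a=\{(\iota(q),\iota(q'))\mid q\xrightarrow{a}q'\}.
\]
Its universe has $N=N_\alpha(n)\ge2$ elements.
The LTS can be read off from it in polynomial time: $E_\az$ gives the states and $E_\as$ gives their numbering.
Run the decision procedure for $\mathcal P$ on the result, with a clock polynomial in the size of the structure.
This defines a polynomial-time class $\mathcal C$ such that $\mathfrak A(\LTS)\in\mathcal C\iff\LTS\in\mathcal P$.
Let $\chi$ be the formula for $\mathcal C$.

By Lemma~\ref{lem:enum}, a program can quantify over $D_\theta$ and test $<$ and equality.
It can also test $E_a$.
Indeed, $d=\iota(q)$ is a first-order condition on $T(d)$, and $q\xrightarrow{a}q'$ is $\nonempty(\{q\}\cap\dia a\{q'\})$.
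Let $\mathbf t$ range over $D_\theta^{r+1}$ in lexicographic order, and define
\[
  \mathit{stage}(\mathbf t,\mathbf x)=\ite{\mathbf t\text{ is the last tuple}}{\emptyset}{\chi(\mathit{stage}(\mathbf t+1,\cdot),\mathbf x)}.
\]
A call at $\mathbf t+1$ abbreviates a case distinction on $\last$, whose branches are calls with arguments $t_i$, $\nxt(t_i)$ or $\bot$.
This program terminates.
At the first tuple $\mathbf t$, it computes stage $N^{r+1}-1\ge N^r$ of the iteration of $\chi$, which is the least fixpoint.

By Lemma~\ref{lem:program}, the truth value of $\LTS\in\mathcal P$ is therefore a definable function with no arguments.
Take its system, and list the equation for $F^+$ first.
In every solution, $F^+$ is $Q$ if $\LTS\in\mathcal P$ and $\emptyset$ otherwise.
So we may label all the equations by $\mu$, or all by $\nu$.
The type of every parameter is a sort, and hence the resulting HES is in $\HFL_\alpha$.
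\qed

\subsection{Optimality and Strictness}

\noindent\emph{Proof of Theorem~\ref{thm:strict}.}
We diagonalize.
Given $\LTS_w$, first compute $N=N_\alpha(|w|)$ by listing the lattice, as in the proof of the upper bound.
If $w$ is the code of a machine $M$ followed by a padding $10\cdots0$, simulate $N^c$ steps of $M$ on $\LTS_w$.
Accept if and only if $M$ has not accepted by then.
Reject all other inputs.
Since $|w|\le N$, the whole procedure takes time $N^{O(1)}$.

Theorem~\ref{thm:capture}(2) gives a $\mu$-only HES in $\HFL_\alpha$ for the accepted set.
We remove its boxes by the following identities, which hold in every $\LTS_w$:
\begin{align*}
  [\az]\psi&=\dia\az\psi, & [\as]\psi&=\dia\as\psi\lor\dia\aend\true,\\
  [\aend]\psi&=\dia\aend\psi\lor\dia\as\true, & [\ab_i]\psi&=\dia{\ab_i}\psi\lor\dia{\ab_{1-i}}\true .
\end{align*}
Call the result $\HES$.
A machine as in~(1) would give the wrong answer on its own code with a sufficiently long padding.
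This proves~(1).

For~(2), an HES in $\HFL_\beta$ with $\beta<\alpha$ can be checked in time $N_\beta(n)^{O(1)}$ by Theorem~\ref{thm:capture}(1).
By Theorem~\ref{thm:growth}, this is at most $N_\alpha(n)$ for large $n$.
So if that HES agreed with $\HES$ on all $\LTS_w$, it would contradict~(1).
\qed

\section{Application to Recursion Schemes}
\label{sec:hors}

A \emph{recursion scheme} $\G$ has rules $F\,X_1\cdots X_m\to t$, one for each nonterminal $F$.
Here $t$ is an applicative term of type $\obj$ over the parameters, the nonterminals, and a ranked alphabet of terminals.
Unfolding the start symbol produces a possibly infinite tree, in which an unproductive subterm gives a leaf $\Omega$~\cite{Ong06}.

A \emph{nondeterministic} scheme may also use a binary terminal $+$ for choice.
Its \emph{language} $\Lang(\G)$ consists of the finite $\Omega$-free trees obtained from its tree by replacing each $+$-node with one of its two subtrees.
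This is the outside-in semantics~\cite{Damm82}.

The \emph{rank} of a scheme is the largest rank of the type of a parameter, or $0$ if there are no parameters.
A scheme is \emph{safe}~\cite{KNU02} if all its types list their arguments by non-increasing order, and no operand contains a parameter of lower order than the operand itself.

\begin{theorem}
\label{thm:hors}
There is a fixed ranked alphabet over which the following holds.
For every $\alpha<\varepsilon_0$, there is a safe nondeterministic scheme $\G_\alpha$ of rank at most $\alpha$ such that no scheme of rank below $\alpha$, safe or unsafe, has the language $\Lang(\G_\alpha)$.
If $+$ is read as an ordinary terminal, then no such scheme generates the tree of $\G_\alpha$.
\end{theorem}

The alphabet has a constant $\true$, a binary symbol $\land$, and a unary symbol $\dia a$ for each $a\in\{\as,\az,\aend,\ab_0,\ab_1\}$.
A finite tree $t$ over it is a modal formula, and has a value $\sem t\subseteq Q$ in any LTS.
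For a nondeterministic scheme $\G$ over this alphabet, let $\HES(\G)$ be the $\mu$-only HES obtained by reading $+$ as $\lor$.
If a terminal occurs partially applied, we first replace it by a new nonterminal with parameters of type $\obj$.
Thus $\HES(\G)\in\HFL_\beta$ whenever $\G$ has rank $\beta$.

The next lemma is an instance of the standard agreement between the operational and the fixpoint semantics of schemes~\cite{Damm82}.

\begin{lemma}
\label{lem:lang}
In every finite LTS, $\sem{\HES(\G)}=\bigcup_{t\in\Lang(\G)}\sem t$.
\end{lemma}

\begin{proof}
Starting from the start symbol, substitute the definitions of all nonterminals simultaneously, $i$ times.
Replace each remaining nonterminal by $\lambda\mathbf X.\,\Omega$, and let $t_i$ be the $\beta$-normal form.
The finite trees $t_0,t_1,\ldots$ form an increasing chain whose limit is the tree of $\G$.
Read $\Omega$ as $\false$ and $+$ as $\lor$.
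Then $\sem{t_i}$ is the start component of the $i$-th Kleene iterate of $\HES(\G)$, and so $\sem{\HES(\G)}=\bigcup_i\sem{t_i}$.

The operations $\land$ and $\dia a$ preserve unions in each argument, including the empty union.
Hence $\sem{t_i}$ is the union of $\sem t$ over the $\Omega$-free trees $t$ obtained by resolving the choices in $t_i$.
The trees obtained in this way from some $t_i$ are exactly those of $\Lang(\G)$.
\qed
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:hors}.}
Take the HES $\HES$ constructed for Theorem~\ref{thm:strict} with $c=1$.
Replace $\lor$ by $+$, and $\false$ by a nonterminal $B$ with the rule $B\to B$.
This gives a scheme $\G_\alpha$ of rank at most $\alpha$ with $\sem{\HES(\G_\alpha)}=\sem\HES$.

Suppose that a scheme $\G$ of rank $\beta<\alpha$ had the same language.
By Lemma~\ref{lem:lang}, $\HES(\G)\in\HFL_\beta$ would agree with $\HES$ on all finite LTSs.
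This contradicts Theorem~\ref{thm:strict}(2).
Schemes with the same tree have the same language, so the claim on trees follows as well.

It remains to check safety.
In the programs of Section~\ref{subsec:prog}, the only expressions of a sort other than $\obj$ are variables, $\bot$, and applications of $\nxt$.
Consequently, every operand of positive order in $\HES$ is a parameter, some $\mathit{Bot}^\pm$, or some $\mathit{Next}^\pm$ applied to two operands of the same type as the result.
This also holds for the equations written directly in Lemma~\ref{lem:enum}.
Such an operand contains only parameters of its own type.

The types of $\mathit{Bot}^\pm$ and $\mathit{Next}^\pm$ list their arguments by non-increasing order, by the choice of $\theta$.
All other nonterminals occur only fully applied, so we may sort their parameters in the same way.
The resulting scheme is safe.
\qed

\medskip
For example, at order $2$, schemes whose function parameters take at most $a+1$ arguments generate strictly more trees, and strictly more tree languages, than those whose function parameters take at most $a$.
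More generally, no transformation of schemes that preserves the generated tree can always lower the rank, however many nonterminals and parameters it introduces.

\section{Related Work}
\label{sec:rlwk}

Axelsson, Lange and Somla~\cite{ALS07} proved that order-$k$ HFL model checking is $k$-EXPTIME complete, already for a fixed formula, and deduced that the hierarchy by order is strict.
Our upper bound is their method of iterating on tables.
What we add is a lower bound that matches it up to a polynomial at each type, and the separation of types within an order.
Bruse, Kronenberger and Lange~\cite{BKL22} characterized bisimulation-invariant $k$-EXPTIME by the polyadic extension of HFL.
Their characterization needs no built-in order, but it classifies formulas by type order only.

Counting with higher-order values over a finite domain goes back to Goerdt~\cite{Goerdt92} and Jones~\cite{Jones01}.
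The closest precedent for resource bounds indexed by individual types is the work of Kristiansen~\cite{Kristiansen12} on higher-type programs over finite domains.
There the bounds are sizes of full function spaces.
Such sizes are given by explicit exponential expressions, of the kind that Skolem~\cite{Skolem56} ordered in type $\varepsilon_0$.
For HFL, only monotone functions exist and no such expressions are available.
Theorem~\ref{thm:growth} and Lemma~\ref{lem:enum} address these two points.

Passing a value together with its complement is the idea behind Lozes's negation elimination~\cite{Lozes15}.
We duplicate only the outermost parameters, and Step~3 of Lemma~\ref{lem:enum} is what makes this sufficient.
The successor rule~\eqref{eq:next} is the special case for up-sets of Ganter's enumeration of closed sets~\cite{Ganter10}.

For recursion schemes, the hierarchy by order was studied by Damm~\cite{Damm82}.
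Separating its levels through the complexity of a decision problem is Engelfriet's method~\cite{Engelfriet91}, which we follow in Section~\ref{sec:hors}.
Kartzow and Parys~\cite{KP12} separated the orders of unsafe schemes by a pumping argument.
Kobayashi and Ong~\cite{KO11} determined the complexity of HORS model checking for several classes of properties, again order by order.
We are not aware of an earlier separation of all simple types, either for HFL or for schemes.

\section{Conclusion}
\label{sec:cncl}

The number of inequivalent intersection types is, up to a polynomial, the worst-case cost of HFL model checking at every simple type.
Each step in the ordering of types adds expressive power, both to HFL and to recursion schemes.

Three questions remain.
We have not determined the best exponent of the polynomial in terms of the number of parameters.
Our characterization of the expressible properties assumes indexed systems, although the upper bound and the separations do not need this restriction.
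Finally, Theorem~\ref{thm:hors} concerns trees and tree languages, and we do not know which ranks can be separated by word languages.

\end{document}
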